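\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,xcolor,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ku}{\KK[\mathbf{u}]}
\newcommand{\Zu}{\ZZ[\mathbf{u}]}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
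\newcommand{\uM}{\underline{M}}
\newcommand{\mon}{\mathsf{m}}
\newcommand{\SymI}{I^{\mathrm{sym}}}
\newcommand{\SymJ}{J^{\mathrm{sym}}}
\newcommand{\SymX}{\mathsf{MSV}^{\mathrm{sym}}}
\newcommand{\iG}{\mathfrak{G}^{\mathsf{O}}}
\newcommand{\GQ}{G\hspace{-0.2mm}Q}
\newcommand{\spn}{\textnormal{-span}}
\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adiag}{adiag}

\begin{document}
\title{Canonical bases for symmetric determinantal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the ideals obtained by imposing arbitrary northwest rank conditions on a generic symmetric matrix. We prove that their defining minors form a Gr\"obner basis for every antidiagonal term order, over every field. It follows that these ideals make up a finite transition system and that the determinantal ideal of each symmetric matrix Schubert variety is prime. This settles four conjectures of Marberg and Pawlowski. As an application, we show that all orthogonal Grothendieck polynomials have stable limits, which expand in $K$-theoretic Schur $Q$-functions. The proofs rest on a basis of the polynomial ring that is compatible with all northwest rank conditions at once. We obtain it from a Kazhdan--Lusztig basis indexed by perfect matchings.
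\end{abstract}

\section{Introduction}

Let $\KK$ be a field, let $n$ be a positive integer, and set $[n]=\{1,2,\dots,n\}$. Write $\cU=[u_{ij}]_{i,j\in[n]}$ for the generic symmetric matrix, so that $u_{ij}=u_{ji}$, and let $\Ku$ be the polynomial ring in its entries. For sets $R=\{r_1<\dots<r_k\}$ and $C=\{c_1>\dots>c_k\}$, the submatrix $\cU_{RC}$ in rows $R$ and columns $C$ has \defn{antidiagonal} $\adiag(\cU_{RC})=u_{r_1c_1}\cdots u_{r_kc_k}$. For $0\le i,j\le n$ and $k\geq 1$ define
\[
\begin{aligned}
I_{ijk}&=\langle \det(\cU_{RC}) : R\subseteq[i],\ C\subseteq[j],\ |R|=|C|=k\rangle,\\
J_{ijk}&=\langle \adiag(\cU_{RC}) : R\subseteq[i],\ C\subseteq[j],\ |R|=|C|=k\rangle.
\end{aligned}
\]
By a \defn{rank table} we mean any map $\rho:[n]\times[n]\to\ZZ_{\geq0}$. Each rank table determines two ideals
\[
\textstyle I_\rho=\sum_{i,j\in[n]} I_{i,j,\rho(i,j)+1}\qquad\text{and}\qquad J_\rho=\sum_{i,j\in[n]} J_{i,j,\rho(i,j)+1}.
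\]
When $\rho(i,j)=\rank w_{[i][j]}$ for a symmetric matrix $w$, we denote these by $\SymI_w$ and $\SymJ_w$. If $\KK$ is algebraically closed, the zero set of $\SymI_w$ is the \defn{symmetric matrix Schubert variety} $\SymX_w$.

For a generic matrix with no symmetry, Fulton \cite{Fulton} proved that the analogous ideals of matrix Schubert varieties are prime, and Knutson and Miller \cite{KM} proved that the minors are a Gr\"obner basis. The skew-symmetric case is treated in \cite{MP2022}. In \cite{MP2024}, Marberg and Pawlowski give a common framework for these results. They introduce \defn{transition systems}, prove that such systems compute initial ideals \cite[Thm.~3.3]{MP2024}, and construct them in the two cases just mentioned. They leave the symmetric case as a series of conjectures, which go back in part to \cite{HMP}.

The symmetric case is harder because its geometry is worse. The varieties $\SymX_w$ need not be normal \cite{Brion}, and the next example, taken from \cite{MP2024}, shows that nonreduced schemes appear immediately.

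\begin{example}\label{intro-ex}
The ideal $I_{222}=\langle u_{21}^2-u_{11}u_{22}\rangle$ is prime, but $J_{222}=\langle u_{21}^2\rangle$ is not radical. Neither is the sum $I_{222}+I_{111}=\langle u_{11},u_{21}^2\rangle$.
\end{example}

Our first theorem applies to every rank table, whether or not it comes from a matrix. Antidiagonal term orders are defined in Section~\ref{gb-sect}. They include the reverse lexicographic order used in \cite{MP2024}.

\begin{theorem}\label{gb-thm}
If $\rho$ is any rank table then $\init(I_\rho)=J_\rho$ for every antidiagonal term order. Thus the minors generating $I_\rho$ are a Gr\"obner basis.
\end{theorem}

\begin{theorem}\label{ts-thm}
For every antidiagonal term order, the pairs $(I_\rho,J_\rho)$ form a finite transition system as $\rho$ ranges over all rank tables.
\end{theorem}

\begin{theorem}\label{prime-thm}
If $w$ is any symmetric matrix then $\SymI_w$ is prime. In particular, when $\KK$ is algebraically closed one has $I(\SymX_w)=\SymI_w$ and $\init(I(\SymX_w))=\SymJ_w$.
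\end{theorem}

Together these statements prove \cite[Conjs.~6.3, 6.5, 6.6, and 6.7]{MP2024} in all characteristics, including two. They also remove the hypothesis from \cite[Thm.~7.14]{MP2024}, which concerns the \defn{orthogonal Grothendieck polynomials} $\iG_w$ of \cite{MP2020}. We prove the following stronger form of that result, which solves \cite[Prob.~5.3]{MP2020}.

\begin{theorem}\label{stable-thm}
For every symmetric partial permutation matrix $w$, the limit $\lim_{m\to\infty}\iG_{1^m\times w}$ exists as a formal power series. It is a possibly infinite $\ZZ$-linear combination of the $K$-theoretic Schur $Q$-functions $\GQ_\lambda$.
\end{theorem}

Special cases of these results were known. The ideal of all minors of a given size is prime by Kutz \cite{Kutz}, and Conca \cite{Conca} found a Gr\"obner basis for it in diagonal term orders. Gorla, Migliore, and Nagel \cite{GMN} extended this to symmetric ladders. Building on their work, Marberg, Morales, and Yu \cite{MMY} recently obtained diagonal Gr\"obner bases for $\SymI_w$ when $w$ is a \defn{vexillary} ($2143$-avoiding) involution. The limit in Theorem~\ref{stable-thm} was known to exist for vexillary involutions \cite{MP2020}. For general $w$, the Gr\"obner property had been checked by computer for $n\leq 7$, and transition systems had been found for $n\le 4$ \cite{MP2024}. The symmetric determinantal ideals in \cite{EFRW,FRS} are defined by northeast rank conditions and form a different family.

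We reverse the strategy proposed in \cite{MP2024}: we compute the initial ideals first and deduce the transition system afterwards. Everything follows from the next statement.

\begin{theorem}\label{basis-thm}
The ring $\Zu$ has a $\ZZ$-basis $\{b_\mon\}$ indexed by monomials, with $b_\mon$ homogeneous of the same multidegree as $\mon$, such that $I_{ijk}=\ZZ\spn\{b_\mon:\mon\in J_{ijk}\}$ for all $i$, $j$, and $k$.
\end{theorem}

Each graded piece of $\Zu$ is a quotient of the permutation module on perfect matchings. Rains and Vazirani \cite{RV} deformed this module to a Hecke algebra module, and Marberg \cite{Marberg} equipped the latter with canonical bases. The elements $b_\mon$ are specializations of one of these bases. The new point is that each rank condition deforms to a submodule spanned by canonical basis elements.

Several ideas in the proof are borrowed. Lemma~\ref{crit-lem} is modeled on Kashiwara's balanced triples \cite{Kashiwara}. Lemma~\ref{est-lem} combines the star operations of Kazhdan and Lusztig \cite{KL} with the $v\to0$ limit of Gelfand--Tsetlin bases, in the spirit of \cite{DJM}. Knuth-type moves on matchings appear in Marberg and Zhang's study of the associated $W$-graphs \cite{MZ}. For the regular representation, the compatibility of the Kazhdan--Lusztig basis with ideals generated by antisymmetrizers is well known; see \cite{Geck}.

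After some preliminaries in Section~\ref{prelim-sect}, we prove our main results about Hecke modules in Section~\ref{sub-sect}. Section~\ref{det-sect} derives Theorems~\ref{basis-thm}, \ref{gb-thm}, \ref{ts-thm}, and \ref{prime-thm}, in that order. Section~\ref{stable-sect} contains the applications to orthogonal Grothendieck polynomials. We do not address the primary decomposition of $\SymJ_w$ predicted in \cite[Conj.~6.8]{MP2024}, or the signs of the coefficients in Theorem~\ref{stable-thm}.

\section{Preliminaries}\label{prelim-sect}

\subsection{Gr\"obner bases}\label{gb-sect}

We grade $\Ku$ by $\ZZ^n$, giving $u_{ij}$ multidegree $e_i+e_j$. For any term order, a homogeneous ideal $I$ has the same Hilbert function as its initial ideal $\init(I)$. If $I\subseteq I'$ and $\init(I)=\init(I')$ then $I=I'$.

Call a term order \defn{antidiagonal} if $u_{ad}u_{bc}>u_{ac}u_{bd}$ whenever $a<b$ and $c<d$. For such an order, $\adiag(\cU_{RC})$ is the initial term of $\det(\cU_{RC})$ and has coefficient $\pm1$. Hence $J_\rho\subseteq\init(I_\rho)$. As an example, list the variables $u_{ij}$ with $i\geq j$ in lexicographic order of their indices and take the reverse lexicographic term order. This is antidiagonal, since $u_{bd}$ is listed strictly after $u_{ad}$, $u_{bc}$, and $u_{ac}$.

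\begin{definition}[{\cite[Def.~3.1]{MP2024}}]
A set $\cT$ of pairs $(I,J)$ of proper ideals is a \defn{transition system} if it has these properties:
\begin{itemize}
\item[(T1)] Each $J$ is a monomial ideal with $J\subseteq \init(I)$, and equality holds when $I$ is maximal.
\item[(T2)] Each pair in $\cT$ is determined by its first entry.
\end{itemize}
In addition, whenever $(I,J)\in\cT$ has $I\neq J$ and $I$ is not maximal, there must be a non-constant $f\notin I$ and a finite nonempty set $\Phi\subseteq\cT$ with these properties:
\begin{itemize}
\item[(T3)] One has $I+\langle f\rangle\subseteq\bigcap_{(P,Q)\in\Phi}P$ and $J+\langle\init(f)\rangle=\bigcap_{(P,Q)\in\Phi}Q$.
\item[(T4)] If $(I:f)\neq I$ then the pair of ideal quotients $((I:f),(J:\init(f)))$ is in $\cT$.
\end{itemize}
\end{definition}

\subsection{Matchings and tableaux}\label{match-sect}

Fix an even integer $N>0$. Let $s_p=(p,p+1)\in S_N$, write $\ell$ for the length function and $<$ for the Bruhat order, and view $S_h$ as a subgroup of $S_N$ for $h\le N$. Let $\cF$ be the set of fixed-point-free involutions in $S_N$. We call these \defn{matchings} and call their cycles \defn{arcs}. The group $S_N$ acts on $\cF$ by $g\cdot\pi=g\pi g^{-1}$.

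An index $p\in[N-1]$ is \defn{neutral} for $\pi\in\cF$ if $\pi(p)=p+1$. Otherwise it is an \defn{ascent} if $\pi(p)<\pi(p+1)$ and a \defn{descent} if $\pi(p)>\pi(p+1)$. In these three cases $\ell(s_p\cdot\pi)-\ell(\pi)$ equals $0$, $2$, and $-2$, respectively.

\begin{lemma}\label{run-lem}
Suppose $a<b$ and $\pi(a)>\pi(b)$. If $\pi$ has no descent $p$ with $a\le p<b$, then $b=a+1=\pi(a)$.
\end{lemma}

\begin{proof}
Let $z$ be the product of the transpositions $s_p$ with $p$ neutral. The permutations $\pi$ and $z\pi$ have the same inversions, except that the pairs $\{p,p+1\}$ with $p$ neutral are not inversions of $z\pi$. Thus $z\pi$ increases from $a$ to $b$, and $\{a,b\}$ must be one of the exceptional pairs.
\end{proof}

In particular, the only matching with no descents is $\pi_0=s_1s_3\cdots s_{N-1}$.

Suppose exactly one of $q$ and $q+1$ is a descent of $\pi$. Then there is a unique $\pi^*\in\{s_q\cdot\pi,\ s_{q+1}\cdot\pi\}$ that has only the other of these two indices as a descent. We call $\pi\leftrightarrow\pi^*$ the \defn{Knuth move} at $q$. Recording a matching by its values on $q$, $q+1$, $q+2$, one checks that the possible moves are
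\begin{equation}\label{knuth-eq}
\begin{aligned}
&\text{(K1)}\ \ (c,a,b)\leftrightarrow(a,c,b), &\qquad&\text{(K2)}\ \ (c,q+2,q+1)\leftrightarrow(q+2,c,q),\\
&\text{(K3)}\ \ (b,c,a)\leftrightarrow(b,a,c), &&\text{(K4)}\ \ (q+1,q,a)\leftrightarrow(q+2,a,q).
\end{aligned}
\end{equation}
Here $a<b<c$ lie outside $\{q,q+1,q+2\}$, with $c>q+2$ in (K2) and $a<q$ in (K4). In each move the matching on the left has the greater length.

A \defn{descent} of a standard tableau $T$ is an entry $p$ such that $p+1$ is in a lower row. If exactly one of $q$ and $q+1$ is a descent of $T$, then there is again a unique standard $T^*\in\{s_qT,s_{q+1}T\}$ that has only the other as a descent. These \defn{elementary dual equivalences} connect all standard tableaux of a given shape \cite{Haiman}.

\subsection{Hecke algebra modules}\label{hecke-sect}

Let $\cA=\ZZ[v,v^{-1}]$. The \defn{Hecke algebra} $\cH_N$ has $\cA$-basis $\{H_g:g\in S_N\}$ and generators $H_p=H_{s_p}$ satisfying $(H_p-v)(H_p+v^{-1})=0$. Its \defn{bar operator} is the ring involution with $\overline v=v^{-1}$ and $\overline{H_p}=H_p^{-1}$. We view $\cH_h$ as a subalgebra for $h\le N$. The \defn{antisymmetrizer}
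\[
\textstyle E_k=\sum_{g\in S_k}(-v)^{\binom k2-\ell(g)}H_g
\]
is bar invariant and satisfies $H_pE_k=-v^{-1}E_k$ for $p<k$ \cite{KL}.

Let $\cM$ be the free $\cA$-module with basis $\{M_\pi:\pi\in\cF\}$. By \cite[Thms.~4.6 and 7.1]{RV}, it is an $\cH_N$-module under the rule
\begin{equation}\label{action-eq}
H_pM_\pi=\begin{cases}M_{s_p\cdot\pi}&\text{if $p$ is an ascent of $\pi$},\\ M_{s_p\cdot\pi}+(v-v^{-1})M_\pi&\text{if $p$ is a descent of $\pi$},\\ vM_\pi&\text{if $p$ is neutral for $\pi$}.\end{cases}
\end{equation}
By \cite[\S4]{Marberg}, there is a $\ZZ$-linear involution $x\mapsto\overline x$ of $\cM$ that fixes $M_{\pi_0}$ and satisfies $\overline{Hx}=\overline H\,\overline x$ for all $H\in\cH_N$. We say that $x$ has \defn{leading term} $M_\pi$ if $x\in M_\pi+\sum_{\sigma<\pi}\cA M_\sigma$.

\begin{lemma}\label{lead-lem}
If $x$ has leading term $M_\pi$ and $p$ is an ascent of $\pi$, then $H_px$ and $H_p^{-1}x$ have leading term $M_{s_p\cdot\pi}$.
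\end{lemma}

\begin{proof}
Adding $s_p$ to both ends of a reduced word for $\pi$ gives a reduced word for $s_p\cdot\pi$. By the subword property, if $\sigma<\pi$ then $\sigma<s_p\cdot\pi$ and $s_p\cdot\sigma<s_p\cdot\pi$.
\end{proof}

It follows by induction on length that $\overline{M_\pi}$ has leading term $M_\pi$. By the standard argument \cite[Lem.~24.2.1]{Lusztig}, there is a unique bar invariant element
\[
\textstyle \uM_\pi\in M_\pi+\sum_{\sigma<\pi}v\ZZ[v]M_\sigma
\]
for each $\pi\in\cF$. These elements form the \defn{canonical basis} of $\cM$. Up to a change of conventions, this is one of the two bases in \cite{Marberg}.

\begin{example}\label{N4-ex}
For $N=4$, writing matchings as lists of arcs, the canonical basis is
\[
\uM_{12|34}=M_{12|34},\qquad \uM_{13|24}=M_{13|24}-vM_{12|34},\qquad \uM_{14|23}=M_{14|23}-vM_{13|24}.
\]
\end{example}

Finally, we recall Young's orthogonal form \cite{Hoefsmit,Wenzl}. If $v$ is specialized to a real number in $(0,1)$, then $\cH_h$ becomes a split semisimple real algebra with irreducible modules $S^\lambda$ indexed by the partitions of $h$. The module $S^\lambda$ has a basis $\{f_T\}$ indexed by the standard tableaux of shape $\lambda$, on which
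\begin{equation}\label{young-eq}
H_pf_T=\frac{v^d}{[d]_v}f_T+\sqrt{1-[d]_v^{-2}}\,f_{s_pT}\qquad\text{where }[d]_v=\frac{v^d-v^{-d}}{v-v^{-1}}.
\end{equation}
Here $d$ is the content (column minus row) of $p+1$ in $T$ minus the content of $p$, and the second term is absent if $s_pT$ is not standard. One has $d<0$ exactly when $p$ is a descent of $T$. The restriction of $S^\lambda$ to $\cH_k$ is a sum of modules $S^\mu$ with $\mu\subseteq\lambda$, so $E_k$ annihilates $S^\lambda$ if $\lambda$ has fewer than $k$ rows.

\section{Based submodules}\label{sub-sect}

The goal of this section is Theorem~\ref{based-thm}, which describes a deformation of $I_{ijk}$ in terms of the canonical basis.

\subsection{A criterion}

Let $\cL=\bigoplus_\pi\ZZ[v]M_\pi=\bigoplus_\pi\ZZ[v]\uM_\pi$.

\begin{lemma}\label{crit-lem}
Let $\cD\subseteq\cM$ be an $\cA$-submodule with $\overline{\cD}=\cD$. Suppose $\cB\subseteq\cF$ is a set such that:
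\begin{itemize}
\item[(a)] For each $\pi\in\cB$, some element of $\cD$ has leading term $M_\pi$.
\item[(b)] If $x\in\cD\cap\cL$ and $\pi\notin\cB$, then the coefficient of $M_\pi$ in $x$ lies in $v\ZZ[v]$.
\end{itemize}
Then $\cD=\cA\spn\{\uM_\pi:\pi\in\cB\}$.
\end{lemma}

\begin{proof}
Let $x=\sum_\sigma c_\sigma\uM_\sigma$ be a nonzero element of $\cD$, and let $v^d$ be the lowest power of $v$ occurring in any $c_\sigma$. Applying (b) to $v^{-d}x$ shows that
\begin{equation}\label{low-eq}
v^d\text{ occurs in $c_\sigma$ only if $\sigma\in\cB$.}
\end{equation}
Hence the coordinate projection from $\cD$ to $\cA\spn\{\uM_\pi:\pi\in\cB\}$ is injective. It is surjective by (a) and unitriangularity.

For $\pi\in\cB$, let $x=\uM_\pi+\sum_{\sigma\notin\cB}c_\sigma\uM_\sigma\in\cD$ be the preimage of $\uM_\pi$. Since $\overline x\in\cD$ is also a preimage, each $c_\sigma$ is bar invariant. On the other hand, \eqref{low-eq} shows that $d=0$ and that $c_\sigma\in v\ZZ[v]$ for $\sigma\notin\cB$. So these coefficients vanish and $x=\uM_\pi$.
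\end{proof}

\begin{corollary}\label{des-cor}
For $p\in[N-1]$ one has $(H_p-v)\cM=\cA\spn\{\uM_\pi: p\text{ is a descent of }\pi\}$.
\end{corollary}

\begin{proof}
The element $H_p-v$ is bar invariant. By \eqref{action-eq}, its image has a basis consisting of the elements $M_\pi-vM_{s_p\cdot\pi}$ for which $p$ is a descent of $\pi$. Both conditions in Lemma~\ref{crit-lem} follow.
\end{proof}

\subsection{Antidiagonals in matchings}

For the rest of Section~\ref{sub-sect}, fix integers $1\le k\le i\le j\le N$.

\begin{definition}
A \defn{$k$-antidiagonal} of $\pi\in\cF$ is a sequence $(r_1,c_1),\dots,(r_k,c_k)$ with $c_t=\pi(r_t)$, such that $r_1<\dots<r_k$ and $c_1>\dots>c_k$, and such that these $2k$ numbers are distinct. We call the $r_t$ its \defn{rows} and the $c_t$ its \defn{columns}. It is \defn{admissible} if $r_k\le i$ and $c_1\le j$. Let $\cB_{ijk}$ be the set of matchings that have an admissible $k$-antidiagonal.
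\end{definition}

The \defn{transpose} $X^\top$ of an antidiagonal $X$ is obtained by reversing each pair and then reversing the sequence. It is again an antidiagonal. The next observation is immediate from the definitions.

\begin{lemma}\label{swap-lem}
Let $X$ be a $k$-antidiagonal of $\pi$. Suppose $p$ and $p+1$ are not both rows and not both columns of $X$, as is automatic when $p$ is an ascent. Then applying $s_p$ to $X$ gives a $k$-antidiagonal of $s_p\cdot\pi$. This is admissible if $X$ is admissible and $p<i$.
\end{lemma}

We need two less obvious properties of $\cB_{ijk}$, one for each condition in Lemma~\ref{crit-lem}.

\begin{lemma}\label{interval-lem}
Let $\pi\in\cB_{ijk}$. Then either $\pi$ has a descent $p<i$ with $s_p\cdot\pi\in\cB_{ijk}$, or $\pi$ has an admissible $k$-antidiagonal whose rows are consecutive integers.
\end{lemma}

\begin{proof}
We first show that $\pi$ has an admissible $k$-antidiagonal for which
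\begin{equation}\label{cross-eq}
\text{there are no indices $x$ and $y$ with $r_x<c_y<c_x<r_y$.}
\end{equation}
Start with any admissible $k$-antidiagonal. Its arcs fall into two classes, according to whether the row is the left or the right endpoint. The arcs in each class are nested, and every left endpoint of the $k$ arcs is less than every right endpoint. Conversely, any division of these $k$ arcs into two nested classes defines a $k$-antidiagonal.

Say that an arc $\{a<b\}$ \defn{precedes} an arc $\{a'<b'\}$ if $a<a'$ and $b<b'$. This relation is transitive, and two of our arcs are nested exactly when neither precedes the other. As there are only two classes, no arc both precedes and is preceded by others among the $k$ arcs. Now choose new rows: take the right endpoint of each arc that precedes another of the $k$ arcs, and the left endpoint of each remaining arc. Both new classes are nested, so this gives a $k$-antidiagonal, and it satisfies \eqref{cross-eq}.

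The new antidiagonal is admissible. All endpoints are at most $j$ and all left endpoints are at most $i$. If $\{a<b\}$ precedes $\{a'<b'\}$, then these two arcs were in different classes originally, so $b$ or $b'$ was a row, and therefore $b\le i$.

Suppose this antidiagonal has $r_{t+1}>r_t+1$ for some $t$. By Lemma~\ref{run-lem}, there is a descent $p$ with $r_t\le p<r_{t+1}$. For such a descent, $p$ and $p+1$ are not both rows. By Lemma~\ref{swap-lem}, we are done unless $p$ and $p+1$ are both columns for every such $p$, so assume that they are.

Let the first of these descents be $c_y$ and the last be $c_x-1$. Then $r_t<c_y<c_x<r_{t+1}$, so $x<y$. If $x\le t$, then Lemma~\ref{run-lem} applied to $c_x<r_{t+1}$ gives $r_x<c_{t+1}$, whence
\[
r_x<c_{t+1}<c_x<r_{t+1}.
\]
If $x>t$, then $y>t$, and Lemma~\ref{run-lem} applied to $r_t<c_y$ gives $c_t<r_y$, whence
\[
r_t<c_y<c_t<r_y.
\]
Both conclusions contradict \eqref{cross-eq}.
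\end{proof}

\begin{lemma}\label{knuth-lem}
If $\pi\leftrightarrow\pi^*$ is a Knuth move at $q$ and $q+2\le i$, then $\pi\in\cB_{ijk}$ if and only if $\pi^*\in\cB_{ijk}$.
\end{lemma}

\begin{proof}
Let $\pi$ be the matching on the left in \eqref{knuth-eq}. If $\pi^*\in\cB_{ijk}$ then $\pi\in\cB_{ijk}$ by Lemma~\ref{swap-lem}. For the converse, let $W=\{q,q+1,q+2\}$. Since $W\subseteq[i]\subseteq[j]$, it suffices to prove the following claim:
\begin{quote}
If $\pi$ has a $k$-antidiagonal with rows $R$ and columns $C$, then $\pi^*$ has one with rows in the convex hull of $R\cup W$ and columns in the convex hull of $C\cup W$.
\end{quote}
This claim is invariant under transposing antidiagonals. It is also invariant under the reflection $x\mapsto N+1-x$, which exchanges (K1) with (K3) and (K2) with (K4). So we may assume that the move is (K1) or (K2), and then $\pi^*=s_q\cdot\pi$. By Lemma~\ref{swap-lem} and transposition, we may also assume that $q,q+1\in R$. In each case below we replace one segment of the antidiagonal and keep its other pairs.

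For (K2), replace $(q,c),(q+1,q+2)$ by $(q+1,c),(q+2,q)$.

For (K1), the antidiagonal contains $(q,c),(q+1,a)$, and $q+2\notin R$ because $b>a$. If $q+2\notin C$, replace these two pairs by $(q+1,c),(q+2,b)$. Otherwise the antidiagonal also contains $(b,q+2)$, and there are two cases.

Suppose $b<q$. Then $a<b<c<q$, and we make the replacement
\[
(b,q+2),\ X,\ (q,c),\ (q+1,a)\quad\longmapsto\quad (b,q+2),\ (c,q+1),\ X^\top,\ (q,a).
\]
The rows of the segment $X$ lie strictly between $b$ and $q$, and its columns lie strictly between $c$ and $q$. So the new rows increase and the new columns decrease.

Suppose $b>q+2$. Then $q+2<a<b<c$, and we make the replacement
\[
(q,c),\ (q+1,a),\ X,\ (b,q+2)\quad\longmapsto\quad (q+1,c),\ (q+2,b),\ X^\top,\ (a,q).
\]
Now the rows of $X$ lie strictly between $q+2$ and $b$, and its columns lie strictly between $q+2$ and $a$. Again the new rows increase and the new columns decrease. In all cases the result is a $k$-antidiagonal of $\pi^*$ within the required bounds.
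\end{proof}

\subsection{Determinantal submodules}

Let $\cN=\cA\spn\{M_\pi:\pi([k])\subseteq[j]\}$ and define
\[
\cD_{ijk}=\cH_iE_k\cN .
\]

\begin{theorem}\label{based-thm}
It holds that $\cD_{ijk}=\cA\spn\{\uM_\pi:\pi\in\cB_{ijk}\}$.
\end{theorem}

The proof follows two more lemmas. For $0\le h\le i$ let
\[
\cF^h=\bigl\{\sigma\in\cF:\{p\in[i]:\sigma(p)\le j\}=[h]\bigr\}\qquad\text{and}\qquad \cM^h=\cA\spn\{M_\sigma:\sigma\in\cF^h\}.
\]
Then $\cM^h$ is stable under each $H_p$ with $h\neq p<i$. For $h\geq k$, so is $\cD^h:=\cH_hE_k\cM^h$. Let $G_h$ be the set of permutations in $S_i$ that increase on $[h]$ and on $[i]\setminus[h]$. These are the minimal left coset representatives for $S_h\times S_{i-h}$. Every matching can be written uniquely as $g\cdot\sigma$ with $g\in G_h$ and $\sigma\in\cF^h$ for some $h$.

\begin{lemma}\label{block-lem}
Let $g\in G_h$ and $\sigma\in\cF^h$. Then $H_gM_\sigma=M_{g\cdot\sigma}$, and if $\sigma\in\cB_{ijk}$ then $g\cdot\sigma\in\cB_{ijk}$. Moreover,
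\[
\textstyle\cD_{ijk}=\bigoplus_{h=k}^i\bigoplus_{g\in G_h}H_g\cD^h.
\]
\end{lemma}

\begin{proof}
Apply the letters of a reduced word for $g$ to $\sigma$ one at a time. Each letter $s_p$ has $p<i$ and is applied to a matching $\tau$ with $\tau(p)\le j<\tau(p+1)$, so $p$ is an ascent of $\tau$. The first two assertions follow from \eqref{action-eq} and Lemma~\ref{swap-lem}.

The sum is therefore direct, and it equals $\sum_{h\geq k}\cH_i\cD^h$. This is contained in $\cD_{ijk}$ because $\cM^h\subseteq\cN$ for $h\geq k$. Conversely, if $M_{g\cdot\sigma}\in\cN$, then $h\geq k$ and $g$ fixes $[k]$ pointwise. In this case $E_kM_{g\cdot\sigma}=H_gE_kM_\sigma\in H_g\cD^h$.
\end{proof}

\begin{lemma}\label{est-lem}
Suppose $k\le h\le i$ and $x\in\cD^h\cap\cL$. If $\sigma\in\cF^h\setminus\cB_{ijk}$, then the coefficient of $M_\sigma$ in $x$ lies in $v\ZZ[v]$.
\end{lemma}

\begin{proof}
Specialize $v$ to a real number in $(0,\frac12)$ and extend scalars to $\mathbb R$. All implied constants in the notation $O(v)$ will be independent of $v$. Give $\cM$ the inner product for which the $M_\pi$ are orthonormal. By \eqref{action-eq}, each $H_p$ is self-adjoint.

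The real span of $\cD^h$ is thus an orthogonal direct sum of irreducible $\cH_h$-modules $S^\lambda$. As it is generated by vectors in the image of $E_k$, each $\lambda$ that occurs has at least $k$ rows. The matrices in \eqref{young-eq} are symmetric, so by Schur's lemma we can choose the basis $\{f_T\}$ of each summand to be orthonormal. The norm of $x$ is bounded as $v\to0$. Expanding $x$ in these bases, we see that it is enough to prove
\begin{equation}\label{goal-eq}
\langle M_\sigma,f_T\rangle=O(v)\qquad\text{for all $\sigma\in\cF^h\setminus\cB_{ijk}$ and all $T$.}
\end{equation}

Fix one summand $S^\lambda$ and set $\gamma(\pi,T)=\langle M_\pi,f_T\rangle$, so that $|\gamma(\pi,T)|\le1$. For a matching or tableau $Y$, let $\delta_p(Y)$ be $1$ if $p$ is a descent of $Y$ and $0$ otherwise. For $p<h$, formulas \eqref{action-eq} and \eqref{young-eq} give
\[
H_pM_\pi=M_{s_p\cdot\pi}-v^{-1}\delta_p(\pi)M_\pi+O(v)\qquad\text{and}\qquad H_pf_T=f_{s_pT}-v^{-1}\delta_p(T)f_T+O(v).
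\]
Here and below, we omit terms involving $s_p\cdot\pi$ when $p$ is neutral, and terms involving $s_pT$ when this is not standard. Since $H_p$ is self-adjoint, we get
\begin{equation}\label{adj-eq}
v^{-1}\bigl(\delta_p(\pi)-\delta_p(T)\bigr)\gamma(\pi,T)=\gamma(s_p\cdot\pi,T)-\gamma(\pi,s_pT)+O(v).
\end{equation}
The right side is bounded, so
\begin{equation}\label{mismatch-eq}
\gamma(\pi,T)=O(v)\qquad\text{if $\delta_p(\pi)\ne\delta_p(T)$ for some $p<h$.}
\end{equation}

Next, suppose $q+2\le h$, and suppose $\pi$ and $T$ have exactly one descent in $\{q,q+1\}$, the same one for both. Add the instances of \eqref{adj-eq} for the pair $(\pi,T^*)$ with $p=q$ and $p=q+1$. The left sides cancel, leaving
\[
\gamma(s_q\cdot\pi,T^*)+\gamma(s_{q+1}\cdot\pi,T^*)=\gamma(\pi,s_qT^*)+\gamma(\pi,s_{q+1}T^*)+O(v).
\]
By \eqref{mismatch-eq} and the uniqueness statements in Section~\ref{match-sect}, this reduces to
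\begin{equation}\label{star-eq}
\gamma(\pi^*,T^*)=\gamma(\pi,T)+O(v).
\end{equation}

Choose a standard tableau $T_0$ of shape $\lambda$ whose first column starts with $1,2,\dots,k$. We prove \eqref{goal-eq} by induction on the number of elementary dual equivalences needed to transform $T$ into $T_0$.

The indices $1,\dots,k-1$ are descents of $T_0$. Suppose they were all descents of $\sigma\in\cF^h$. Then $\sigma$ has no arc $\{a<b\}\subseteq[k]$, as otherwise it would reverse the interval from $a$ to $b$ and have a fixed point or a neutral index there. So $[k]$ is the set of rows of an admissible $k$-antidiagonal, and $\sigma\in\cB_{ijk}$. Hence \eqref{goal-eq} holds for $T=T_0$ by \eqref{mismatch-eq}.

If $T\neq T_0$, choose $q$ so that $T^*$ is closer to $T_0$. Either \eqref{mismatch-eq} applies to $(\sigma,T)$, or \eqref{star-eq} does. In the second case $\sigma^*\in\cF^h\setminus\cB_{ijk}$ by Lemma~\ref{knuth-lem}, so $\gamma(\sigma^*,T^*)=O(v)$ by induction.
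\end{proof}

\begin{proof}[Proof of Theorem~\ref{based-thm}]
We check the hypotheses of Lemma~\ref{crit-lem}. The permutations $\pi$ with $\pi([k])\subseteq[j]$ form a lower set in Bruhat order, so $\overline\cN=\cN$. As $E_k$ is bar invariant, $\cD_{ijk}$ is stable under the bar operator.

For condition (b), use Lemma~\ref{block-lem} to write $x\in\cD_{ijk}\cap\cL$ as $\sum_{h,g} H_gx_{h,g}$ with $x_{h,g}\in\cD^h$, where $x_{h,g}=0$ if $h<k$. For $\sigma\in\cF^h$, the coefficient of $M_{g\cdot\sigma}$ in $x$ is the coefficient of $M_\sigma$ in $x_{h,g}$. In particular $x_{h,g}\in\cL$. If $g\cdot\sigma\notin\cB_{ijk}$ then $\sigma\notin\cB_{ijk}$, and Lemma~\ref{est-lem} applies.

We prove condition (a) for $\pi\in\cB_{ijk}$ by induction on $\ell(\pi)$. If $\pi$ has a descent $p<i$ with $s_p\cdot\pi\in\cB_{ijk}$, then we are done by Lemma~\ref{lead-lem}, since $\cD_{ijk}$ is an $\cH_i$-module. Assume there is no such descent. By Lemma~\ref{interval-lem}, there is an admissible $k$-antidiagonal of $\pi$ whose rows form an interval $R=\{a+1,\dots,a+k\}$. Also, no $p<i$ has $\pi(p)>j\geq\pi(p+1)$. Indeed, such a $p$ would be a descent that is neither a row nor a column, and Lemma~\ref{swap-lem} would give $s_p\cdot\pi\in\cB_{ijk}$. Therefore $\pi\in\cF^h$ for some $h$, and $R\subseteq[h]$.

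Let $S_R$ be the group of permutations of $R$, let $z_0$ be its longest element, and set $\sigma=z_0\cdot\pi\in\cF^h$. Then $\sigma$ increases on $R$ and $\sigma(R)\cap R=\varnothing$. So each letter in a reduced word for $z\in S_R$ acts at an ascent, and $H_zM_\sigma=M_{z\cdot\sigma}$. Let $g\in S_{a+k}$ be the permutation that sends $t\mapsto a+t$ for $t\in[k]$ and increases on the remaining numbers in $[a+k]$. Then $H_gH_t=H_{a+t}H_g$ for $t<k$, and consequently
\[
\textstyle H_gE_kH_g^{-1}M_\sigma=\sum_{z\in S_R}(-v)^{\binom k2-\ell(z)}M_{z\cdot\sigma}.
\]
The left side belongs to $\cD^h\subseteq\cD_{ijk}$ and the right side has leading term $M_\pi$.
\end{proof}

\begin{example}
Take $N=j=4$ and $k=2$. Then $\cB_{242}=\{14|23\}$ and $\cB_{342}=\{14|23,\ 13|24\}$. Setting $v=1$ in Example~\ref{N4-ex} and reading arcs as variables turns $\uM_{14|23}$ and $\uM_{13|24}$ into the minors $u_{41}u_{32}-u_{31}u_{42}$ and $u_{31}u_{42}-u_{21}u_{43}$. The first lies in $I_{242}$, and the second lies in $I_{342}$ but not in $I_{242}$.
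\end{example}

\section{Symmetric determinantal ideals}\label{det-sect}

\subsection{A compatible basis}

Fix a nonzero multidegree $\alpha\in\ZZ_{\geq0}^n$ with even sum $N$. Let $\phi:[N]\to[n]$ be the weakly increasing map that takes each value $a$ exactly $\alpha_a$ times. Let $S_\alpha\subseteq S_N$ be the subgroup generated by the $s_p$ with $\phi(p)=\phi(p+1)$. For $\pi\in\cF$ set
\[
\textstyle u_\pi=\prod_{p<\pi(p)}u_{\phi(p)\,\phi(\pi(p))}.
\]
Every monomial of multidegree $\alpha$ has this form, and $u_\pi=u_\sigma$ if and only if $\pi$ and $\sigma$ are in the same $S_\alpha$-orbit. Define a $\ZZ$-linear map $\psi:\cM\to\Zu_\alpha$ by $\psi(v^dM_\pi)=u_\pi$. This factors through $\cM/(v-1)\cM$, which is the permutation module of $\cF$. Call $\pi$ \defn{reduced} if it has no descent $p$ with $\phi(p)=\phi(p+1)$.

\begin{proof}[Proof of Theorem~\ref{basis-thm}]
The kernel of the surjection $\cM/(v-1)\cM\to\Zu_\alpha$ is the sum of the images of $s_p-1$ for $s_p\in S_\alpha$. By Corollary~\ref{des-cor}, it is spanned by the classes of those $\uM_\pi$ for which $\pi$ is not reduced. Hence the elements $\psi(\uM_\pi)$ with $\pi$ reduced form a $\ZZ$-basis of $\Zu_\alpha$. Every $S_\alpha$-orbit contains a reduced matching, namely any element of minimal length. Comparing ranks shows that it contains exactly one. We may therefore define
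\[
b_\mon=\psi(\uM_\pi)\qquad\text{where $\pi$ is the reduced matching with $u_\pi=\mon$.}
\]
Doing this for all $\alpha$, and setting $b_1=1$, gives a basis of $\Zu$.

Now fix $i$, $j$, and $k$. Since $\cU$ is symmetric, we may assume $i\le j$. Put $i'=\alpha_1+\dots+\alpha_i$ and $j'=\alpha_1+\dots+\alpha_j$. If $k>i'$ then both $I_{ijk}$ and $J_{ijk}$ vanish in degree $\alpha$, so assume $k\le i'$.

We claim that $\psi(\cD_{i'j'k})=(I_{ijk})_\alpha$. At $v=1$, the module $\cD_{i'j'k}$ is spanned by the sums
\[
\textstyle\sum_{z\in S_R}\operatorname{sgn}(z)M_{z\cdot\tau}\qquad\text{where $R\subseteq[i']$ has size $k$ and $\tau(R)\subseteq[j']$.}
\]
Such a sum is zero if $\tau$ has an arc inside $R$. Otherwise its image under $\psi$ is a monomial times $\det[u_{\phi(r)\phi(\tau(r'))}]_{r,r'\in R}$, and this determinant is either zero or $\pm$ a generator of $I_{ijk}$. Conversely, suppose the product of a generator of $I_{ijk}$ and a monomial has multidegree $\alpha$. Choose $\tau$ so that $u_\tau$ is the diagonal term of the minor times that monomial. Let $R$ consist of the row endpoints of $k$ arcs representing the diagonal term. Then the sum above maps to the given product. This proves the claim.

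By Theorem~\ref{based-thm}, it follows that $(I_{ijk})_\alpha$ has a basis consisting of the $b_\mon$ with $\mon$ in
\[
\Omega=\{u_\pi:\pi\in\cB_{i'j'k}\text{ is reduced}\}.
\]
If $\pi$ is reduced, then by Lemma~\ref{run-lem} the map $\phi$ is injective on the rows of any antidiagonal of $\pi$, and also on its columns. So an admissible $k$-antidiagonal of $\pi$ gives a generator of $J_{ijk}$ dividing $u_\pi$. Thus $\Omega\subseteq J_{ijk}$. Over $\mathbb Q$ we have $J_{ijk}\subseteq\init(I_{ijk})$ for an antidiagonal term order, so $|\Omega|$ is at least the number of monomials in $(J_{ijk})_\alpha$. Hence $\Omega$ is the set of all these monomials.
\end{proof}

\begin{example}
If $n=2$ and $\alpha=(2,2)$, the reduced matchings are $12|34$ and $13|24$. They give $b_{u_{11}u_{22}}=u_{11}u_{22}$ and $b_{u_{21}^2}=u_{21}^2-u_{11}u_{22}$. The first spans $(I_{111})_\alpha$ and the second spans $(I_{222})_\alpha$. Their sum is the element $u_{21}^2$ seen in Example~\ref{intro-ex}.
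\end{example}

The next result contains Theorem~\ref{gb-thm} as a special case.

\begin{corollary}\label{lattice-cor}
The ideals $I_{ijk}\subseteq\Ku$ generate a distributive lattice under sum and intersection. Suppose $I$ is formed from these ideals by sums and intersections, and $J$ is formed in the same way from the ideals $J_{ijk}$. Then $\init(I)=J$ for every antidiagonal term order.
\end{corollary}

\begin{proof}
The images of the $b_\mon$ are a $\KK$-basis of $\Ku$, and $I$ is spanned by those with $\mon\in J$. This proves distributivity and shows that $\init(I)$ and $J$ have the same Hilbert function. If only sums are used, then $J\subseteq\init(I)$, so the two ideals are equal. In general, we can write $I=\bigcap_\rho I_\rho$ and $J=\bigcap_\rho J_\rho$ for a common set of rank tables. Then $\init(I)\subseteq\bigcap_\rho\init(I_\rho)=J$, and equality holds again.
\end{proof}

\subsection{A transition system}

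Fix an antidiagonal term order. Since $I_{i,j,k+1}\subseteq I_{ijk}$ and $J_{i,j,k+1}\subseteq J_{ijk}$, any sum of the ideals $I_{ijk}$ has the form $I_\rho$, and the matching sum of the ideals $J_{ijk}$ is then $J_\rho$. There are finitely many such sums, and we may always assume that $\rho(i,j)=\rho(j,i)$. The ideals $I_\rho$ and $J_\rho$ contain the same variables.

Suppose $I_\rho$ is not maximal. Its \defn{pivot} is the variable $u_{pq}\notin I_\rho$ for which $q$ is minimal and then $p$ is minimal. Thus $I_\rho$ and $J_\rho$ contain the entries of $\cU$ in the first $q-1$ columns, along with the entries above $u_{pq}$ in column $q$. Also $\rho(i,j)\geq1$ whenever $i\geq p$ and $j\geq q$.

\begin{proposition}\label{colon-prop}
Let $\rho$ be a symmetric rank table such that $I_\rho$ has pivot $u_{pq}$. Then
\[
(I_\rho:u_{pq})=I_\rho+\sum_{i\geq p,\ j\geq q}I_{p-1,j,\rho(i,j)}\qquad\text{and}\qquad (J_\rho:u_{pq})=J_\rho+\sum_{i\geq p,\ j\geq q}J_{p-1,j,\rho(i,j)}.
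\]
\end{proposition}

\begin{proof}
Write $I'$ and $J'$ for the right sides. Let $i\geq p$ and $j\geq q$, and suppose $R\subseteq[p-1]$ and $C\subseteq[j]$ have size $\rho(i,j)$. If $q\in C$ then $\det(\cU_{RC})\in I_\rho$. Otherwise, expand the minor in rows $R\cup\{p\}$ and columns $C\cup\{q\}$ along column $q$. This minor is in $I_\rho$, and it is congruent to $\pm u_{pq}\det(\cU_{RC})$ modulo $I_\rho$. Thus $I'\subseteq(I_\rho:u_{pq})$.

Next suppose $\mon\notin J_\rho$ is a monomial with $u_{pq}\mon\in J_\rho$. Then $u_{pq}\mon$ is divisible by an antidiagonal of size $\rho(i,j)+1$ in some $\cU_{[i][j]}$, and this antidiagonal involves $u_{pq}$. After transposing, we may assume that it passes through position $(p,q)$, so $i\geq p$ and $j\geq q$. The product of its other entries divides $\mon$. None of these entries is in a column left of $q$, since $\mon\notin J_\rho$. So they all lie in $\cU_{[p-1][j]}$, and $\mon\in J'$. Thus $(J_\rho:u_{pq})\subseteq J'$.

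Applying Theorem~\ref{gb-thm} to both $I'$ and $I_\rho$, we get
\[
J'=\init(I')\subseteq\init(I_\rho:u_{pq})\subseteq(J_\rho:u_{pq})\subseteq J'.
\]
All of these ideals are therefore equal, and so $I'=(I_\rho:u_{pq})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ts-thm}]
Axioms (T1) and (T2) follow from Theorem~\ref{gb-thm}. If $I_\rho$ is not maximal, let $f=u_{pq}$ be its pivot. Then $I_\rho+\langle f\rangle=I_\rho+I_{pq1}$ and $J_\rho+\langle f\rangle=J_\rho+J_{pq1}$. So (T3) holds when $\Phi$ consists of this single pair. Axiom (T4) holds by Proposition~\ref{colon-prop}.
\end{proof}

\subsection{Proof of Theorem~\ref{prime-thm}}

Every matrix has the same rank table as a unique partial permutation matrix \cite[Ch.~15]{MS}, and by uniqueness the latter is symmetric if the former is. So we may assume that $w$ is a symmetric partial permutation matrix. Set $\rho(i,j)=\rank w_{[i][j]}$. We show that $\SymI_w$ is prime by induction on $n$, the case $n=0$ being trivial. The other assertions then follow from the Nullstellensatz and Theorem~\ref{gb-thm}.

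If the first column of $w$ is zero, let $w'$ be obtained by deleting the first row and column. Then $\Ku/\SymI_w$ is isomorphic to the corresponding quotient for $w'$, which is a domain by induction.

Otherwise $w_{p1}=1$ for some $p$, and $f=u_{p1}$ is the pivot of $\SymI_w$. If $i\geq p$ and $j\geq1$ then $\rho(i,j)\geq\rank w_{[p-1][j]}+1$. So Proposition~\ref{colon-prop} gives $(\SymI_w:f)=\SymI_w$. It therefore suffices to show that $\Ku/\SymI_w$ becomes a domain after inverting $f$.

Work over the ring $\Lambda=\Ku[f^{-1}]/\langle u_{11},\dots,u_{p-1,1}\rangle$. Let $P=\{1,p\}$ and $Q=[n]\setminus P$. The determinant of $\cU_{PP}$ is $f$ if $p=1$ and $-f^2$ if $p>1$, so we can form the symmetric matrix
\[
\cU'=\cU_{QQ}-\cU_{QP}\,\cU_{PP}^{-1}\,\cU_{PQ}.
\]
Let $\Lambda_0\subseteq\Lambda$ be the subalgebra generated by $f^{-1}$ and the entries of $\cU$ in rows $P$. This is a localized polynomial ring, and $\Lambda$ is a polynomial ring over $\Lambda_0$ in the lower triangular entries of $\cU'$.

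Adding a multiple of a row to a later row, or of a column to a later column, does not change the ideal of $k\times k$ minors in any northwest submatrix. Use such operations and the unit in position $(p,1)$ to clear the rest of column $1$ and row $p$. If $p>1$, then use the unit in position $(1,p)$ to clear the rest of row $1$ and column $p$. The resulting matrix has $\cU'$ in rows and columns $Q$, has $f$ in positions $(p,1)$ and $(1,p)$, and is zero elsewhere.

Suppose $e$ of these one or two positions lie in $[i]\times[j]$. Then the minors of size $\rho(i,j)+1$ in $\cU_{[i][j]}$ generate the same ideal of $\Lambda$ as the minors of size $\rho(i,j)-e+1$ in $\cU'_{Q\cap[i],Q\cap[j]}$. Moreover $\rho(i,j)-e=\rank w_{Q\cap[i],Q\cap[j]}$. Writing $w'=w_{QQ}$, we conclude that
\[
(\Ku/\SymI_w)[f^{-1}]\cong\Lambda_0\otimes_\KK\bigl(\KK[\cU']/\SymI_{w'}\bigr).
\]
By induction, this is a localized polynomial ring over a domain. \qed

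\section{Applications to stable limits}\label{stable-sect}

In this section $\KK$ is algebraically closed and $w$ is a symmetric $n\times n$ partial permutation matrix. We write $1^m\times w$ for the block diagonal matrix formed from the $m\times m$ identity matrix and $w$.

\subsection{Orthogonal Grothendieck polynomials}

The \defn{$K$-polynomial} of a finitely generated $\ZZ^n$-graded $\Ku$-module is its Hilbert series in the variables $a_1,\dots,a_n$ multiplied by $\prod_{i\geq j}(1-a_ia_j)$. Equivalently, it is the alternating sum of the degree shifts in any finite graded free resolution \cite[Ch.~8]{MS}. Following \cite[\S7.2]{MP2024}, let $\iG_w$ be the $K$-polynomial of $\Ku/I(\SymX_w)$, regarded as a polynomial in $x_i=1-a_i$. This is the polynomial of \cite{MP2020} with $\beta=-1$.

Theorem~\ref{prime-thm} gives a combinatorial formula for every $\iG_w$. Let $\epsilon_{ij}=2$ for $i>j$ and let $\epsilon_{ii}=1$.

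\begin{corollary}
One has
\[
\iG_w=\sum_{d}\ \prod_{i\geq j}(a_ia_j)^{d_{ij}}\prod_{\substack{i\geq j\\ d_{ij}<\epsilon_{ij}}}(1-a_ia_j),
\]
where the sum is over the integer arrays $d=(d_{ij})_{i\geq j}$ with $0\le d_{ij}\le\epsilon_{ij}$ and $\prod_{i\geq j}u_{ij}^{d_{ij}}\notin\SymJ_w$.
\end{corollary}

\begin{proof}
The Hilbert series of $\Ku/I(\SymX_w)$ counts the monomials outside $\SymJ_w$. No antidiagonal contains $u_{ij}$ more than $\epsilon_{ij}$ times. So membership in $\SymJ_w$ is unchanged if each exponent larger than $\epsilon_{ij}$ is lowered to $\epsilon_{ij}$. Now group the monomials accordingly and sum the geometric series.
\end{proof}

\subsection{Proof of Theorem~\ref{stable-thm}}

The next lemma extends the stability property in \cite[Lem.~7.12]{MP2024}, with a different proof.

\begin{lemma}\label{spec-lem}
Let $Z$ be an invertible symmetric $m\times m$ matrix over $\KK$. As Laurent polynomials in the $a$-variables, $\iG_{1^m\times w}(a_1,\dots,a_{m+n})$ and $\iG_w(a_{m+1},\dots,a_{m+n})$ are congruent modulo the ideal $\langle 1-a_ia_j:Z_{ij}\neq0\rangle$.
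\end{lemma}

\begin{proof}
Let $\cU$ have size $m+n$, and set $P=[m]$ and $Q=[m+n]\setminus P$. By Theorem~\ref{prime-thm}, the polynomial $\iG_{1^m\times w}$ is computed by a finite graded free resolution $F_\bullet$ of $V=\Ku/\SymI_{1^m\times w}$. The rank conditions for $1^m\times w$ with $\min(i,j)\le m$ are vacuous. After inverting $\Delta=\det(\cU_{PP})$, the others become the rank conditions for $w$ on $\cU'=\cU_{QQ}-\cU_{QP}\,\cU_{PP}^{-1}\,\cU_{PQ}$. Therefore
\[
V[\Delta^{-1}]\cong\KK[\cU_{PP}][\Delta^{-1}]\otimes\KK[\cU_{QP}]\otimes\bigl(\KK[\cU']/\SymI_w\bigr).
\]
This module and the terms of $F_\bullet[\Delta^{-1}]$ are flat over $\KK[\cU_{PP}]$. Substituting $\cU_{PP}=Z$ thus turns $F_\bullet$ into a free resolution of $\KK[\cU_{QP}]\otimes(\KK[\cU']/\SymI_w)$ over the polynomial ring $\KK[\cU_{QP},\cU']$.

The new resolution is graded by $\Gamma=\ZZ^{m+n}/\langle e_i+e_j:Z_{ij}\ne0\rangle$, and the $(i,j)$ entry of $\cU'$ has degree $e_i+e_j$. The graded pieces are finite-dimensional, since each remaining variable has positive total degree in the last $n$ coordinates. So this resolution computes the $K$-polynomial of its module in $\ZZ[\Gamma]$, which is $\iG_w(a_{m+1},\dots,a_{m+n})$ by Theorem~\ref{prime-thm}. Its degree shifts are the images of those in $F_\bullet$, and the lemma follows.
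\end{proof}

We use the following result of Ikeda and Naruse \cite[\S3]{IN}, with their parameter $\beta$ set to $-1$. Suppose $F\in\ZZ[x_1,\dots,x_m]$ is symmetric and satisfies two conditions:
\begin{itemize}
\item[(Q1)] The difference $F(t,x_2,\dots,x_m)-F(0,x_2,\dots,x_m)$ is divisible by $2t-t^2$.
\item[(Q2)] If $m\geq2$, then $F(t,\frac{-t}{1-t},x_3,\dots,x_m)$ does not depend on $t$.
\end{itemize}
Then $F$ is uniquely a $\ZZ$-linear combination of the polynomials $\GQ_\lambda(x_1,\dots,x_m)$ indexed by strict partitions with at most $m$ parts. Here $\GQ_\lambda(x_1,\dots,x_m)$ is obtained from the power series $\GQ_\lambda$ by setting all later variables to zero, and it vanishes if $\lambda$ has more than $m$ parts.

\begin{proof}[Proof of Theorem~\ref{stable-thm}]
Let $F_m(x_1,\dots,x_m)$ be obtained from $\iG_{1^m\times w}$ by setting $x_i=0$ for $i>m$. Every nonvacuous rank condition for $1^m\times w$ has $i,j>m$. So $\SymX_{1^m\times w}$ is stable under simultaneous permutations of the first $m$ rows and columns, and $F_m$ is symmetric, as in \cite[Lem.~7.13]{MP2024}.

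Apply Lemma~\ref{spec-lem} with $Z=[1]$ and with $1^{m-1}\times w$ in place of $w$. This shows that
\[
F_m(x_1,\dots,x_m)-F_{m-1}(x_2,\dots,x_m)\quad\text{is divisible by}\quad 1-a_1^2=2x_1-x_1^2.
\]
Hence $F_m$ satisfies (Q1), and by symmetry $F_m(x_1,\dots,x_{m-1},0)=F_{m-1}$. It follows that the coefficient in $\iG_{1^m\times w}$ of any monomial in $x_1,\dots,x_d$ is constant for $m\geq d$. So the limit exists, and it restricts to $F_m$ in $m$ variables.

Next apply Lemma~\ref{spec-lem} with $Z=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and with $1^{m-2}\times w$ in place of $w$. We find that $F_m=F_{m-2}(x_3,\dots,x_m)$ when $(1-x_1)(1-x_2)=1$, which gives (Q2). Thus $F_m=\sum_\lambda c_{\lambda,m}\GQ_\lambda(x_1,\dots,x_m)$ for unique integers $c_{\lambda,m}$. By uniqueness, $c_{\lambda,m}$ has a constant value $c_\lambda$ once $m$ is at least the number of parts of $\lambda$. The limit is therefore $\sum_\lambda c_\lambda\GQ_\lambda$.
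\end{proof}

\end{document}
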